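\documentclass[leqno,12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Cf}{\textit{cf.}\;}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ol}[1]{\overline{#1}}
\def\sn{\smallskip\noindent}

\title{On the computation of algebraic Hecke characters
and of factorials modulo a prime}
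\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that algebraic Hecke characters, suitably presented,
can be evaluated in deterministic polynomial time,
uniformly in the degrees of the fields.
This gives point counts for abelian varieties with complex multiplication
and for diagonal hypersurfaces in time polynomial in the dimension,
the degree and $\log q$ at once.
It also gives an algorithm for $n!$ modulo $p$
with an exponent below $1/2$ for most primes $p$.
\end{abstract}

\section{Introduction}
Let $\psi$ be an algebraic Hecke character of a number field $F$
with values in a CM field $E$.
In this note we ask how fast the value $\psi(\fp)$ at a prime ideal $\fp$
can be computed when $F$ and $E$ vary together with $\fp$.
These values are the Frobenius eigenvalues
of abelian varieties with complex multiplication
and of diagonal hypersurfaces (\cite{ST68}, \cite{Wei52}).
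The question is thus the CM case of a well-known open problem:
to count the points of a curve of genus $g$,
or of an abelian variety of dimension $g$, over $\F_q$
in time polynomial in both $g$ and $\log q$.
The algorithms of Schoof \cite{Sch85} and Pila \cite{Pil90}
are polynomial in $\log q$ but not in $g$.
The $p$-adic algorithms (\cite{Ked01}, \cite{Har15})
are polynomial in the genus,
but for an individual prime $p$ their cost is a power of $p$.
The usual evaluation of a Hecke character passes through
a discrete logarithm in the class group (\Cf \cite{MP22}),
for which no classical polynomial-time algorithm is known.
A related problem is the computation of $n!$ modulo $p$ for $n<p$,
where the bound $p^{1/2}(\log p)^{O(1)}$ of Strassen \cite{Str76}
has been improved by logarithmic factors (\cite{BGS07}).
Our main theorem is the following.

\begin{theorem*}[Thms.\ \ref{thm:hecke}, \ref{thm:jacobi}, \ref{thm:fact}]
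$\mathrm{(i)}$
Every algebraic Hecke character $\psi$ modulo $\ff$
has a presentation whose length is polynomial in $\log N\ff$
and in the sizes of $F$, $E$ and the infinity type.
There is a deterministic polynomial-time algorithm which computes $\psi(\fp)$
from a presentation and a prime $\fp\nmid \ff$.

\sn
$\mathrm{(ii)}$
Given $\F_q$ and an element of order $m$ in $\F_q^{\times}$,
the Jacobi sums of order dividing $m$, and the number of solutions of
$c_1x_1^m+\cdots+c_nx_n^m=c$ in $\F_q^n$,
can be computed deterministically in time polynomial in $m$, $n$ and $\log q$.

\sn
$\mathrm{(iii)}$
There are an absolute constant $C$ and a deterministic algorithm
computing $n!$ modulo $p$ for $0\le n<p$ with the following property.
For every $\delta>0$, it runs in time $p^{1/2-\delta}(\log p)^{O(1)}$
for all primes $p$ outside a set of upper relative density at most $C\delta$.
\end{theorem*}

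A presentation, defined in Section \ref{sec:hecke},
consists essentially of the infinity type
and a few cyclic extensions of $F$ of degree at most $2[E:\Q]$.
For a character of finite order it amounts to giving the class field.
It is independent of $\fp$.
We do not claim that it can be found in polynomial time
from other descriptions of $\psi$;
no presentation is needed in (ii) and (iii).
Point counting without complex multiplication remains open.
So does the problem of a power saving in (iii) for \emph{all} primes:
our method gains nothing if $(p-1)/2$ is a prime.

The principal tool is the lattice algorithm of Gentry and Szydlo \cite{GS02},
in the deterministic form due to Lenstra and Silverberg \cite{LS19}.
It gives $\psi(\fp)$ up to a root of unity,
and our task is to find this root of unity in polynomial time.
The idea of recovering a Jacobi sum from its ideal by lattice reduction
is due to Buhler and Koblitz \cite{BK98} for prime $m$,
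and to van Wamelen \cite{vW02} in general,
who also fixed the root of unity by congruences.
Ordinary lattice reduction has an approximation factor
exponential in the dimension,
and to our knowledge no bound polynomial in $m$ has been proved for those methods.
The use of Jacobi sums to pass from $((p-1)/m)!$ to a longer factorial
is due to Costa, Gerbicz and Harvey \cite{CGH14},
who applied it with small $m$ in their search for Wilson primes.
If our recollection is right, a quantum algorithm for factorials
based on the same reduction has been announced by Y.~Tal.
All algorithms in this note are classical.

Section \ref{sec:hecke} treats general Hecke characters.
The root of unity is detected there in a small quotient of a local unit group
(Lem.\ \ref{lem:unit}).
In Section \ref{sec:jacobi} we replace this by a test in a group ring
(Lem.\ \ref{lem:test}) and prove (ii) and (iii).
In the Appendix we evaluate Jacobi sum characters of prime order
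at ideals whose factorization is unknown,
and apply this to power residue symbols.

For a number field $F$, we write $\O_F$ for its ring of integers,
$d_F$ for its discriminant, $\mu(F)$ for its group of roots of unity
and $N\fa$ for the absolute norm of an ideal $\fa$.
As an input, $F$ is given by the multiplication table of a $\Z$-basis of $\O_F$,
an ideal by a $\Z$-basis, and a finite field by an irreducible polynomial.
Time means the number of bit operations.
We use freely that linear algebra, arithmetic of ideals
and factorization of polynomials over number fields
can be done in deterministic polynomial time (\Cf \cite{Len92}).

\section{Hecke characters}
\label{sec:hecke}
Let $F$ be a number field and $E$ a CM field of degree $n$,
with complex conjugation $x\mapsto \ol{x}$.
In this section we define presentations of Hecke characters
and prove part (i) of the main theorem (Thm.\ \ref{thm:hecke}).
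We begin with the basic notions (\cite{Scp88}, Chap.\ 0).

Write $F\otimes_{\Q}E=\prod_i M_i$ as a product of fields.
An {\it infinity type} is a homomorphism
$$
  T:F^{\times}\to E^{\times},\qquad
  T(\alpha)=\prod_i N_{M_i/E}(\alpha)^{n_i}\quad (n_i\in\Z).
$$
As an input it is given by the idempotents of $F\otimes E$
and by the integers $n_i$, the latter in unary.
For a fractional ideal $\fa$ of $F$, put
$T(\fa):=\prod_i N_{M_i/E}(\fa\O_{M_i})^{n_i}$.
An {\it algebraic Hecke character} of type $T$ modulo an ideal $\ff$
is a homomorphism $\psi$ from the group of fractional ideals of $F$ prime to $\ff$
to $E^{\times}$ such that $\psi(\alpha\O_F)=T(\alpha)$
for all totally positive $\alpha$ multiplicatively congruent to $1$ modulo $\ff$.
There is an integer $w$, the weight, such that
\begin{equation}
\label{eq:pure}
  \psi(\fa)\O_E=T(\fa),\qquad \psi(\fa)\ol{\psi(\fa)}=(N\fa)^w .
\end{equation}
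The first equality holds because a power of $\fa$ is generated by such an $\alpha$
and the group of ideals of $E$ is torsion free.
The second is the purity of $\psi$ (\textit{loc.\ cit.}).
Taking $\alpha\in\Z$, we get $w[F:\Q]=2\sum_i n_i[M_i:E]$.

The following is the main theorem of Lenstra and Silverberg,
stated for maximal orders.

\begin{theorem}[\cite{LS19}, Sect.\ 1]
\label{thm:LS}
There is a deterministic polynomial-time algorithm which,
given a CM field $E$, a fractional ideal $I$ of $E$ and $u\in E$,
decides whether there exists $v\in E$ with $I=v\O_E$ and $u=v\ol{v}$,
and computes such an element $v$ if it exists.
\end{theorem}

The ratio of two solutions is a unit all of whose conjugates
have absolute value $1$.
Hence the solutions form a coset of $\mu(E)$.
The order $r$ of a root of unity in $E$ satisfies $\varphi(r)\le n$, so $r\le 2n^2$.
By factoring cyclotomic polynomials over $E$
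we can therefore list $\mu(E)$, and with it all solutions, in polynomial time.

\begin{proposition}
\label{prop:coset}
Let $\psi$ be an algebraic Hecke character of type $T$ modulo $\ff$.
From $F$, $E$, $T$ and an ideal $\fa$ prime to $\ff$,
the set $\mu(E)\psi(\fa)$ can be computed in deterministic polynomial time.
\end{proposition}
\begin{proof}
By (\ref{eq:pure}) and Theorem \ref{thm:LS}, it suffices to compute $T(\fa)$.
The rings $\O_{M_i}$ are not part of the input, and we avoid them as follows.
Let $\alpha_1,\ldots,\alpha_d$ be a $\Z$-basis of $\fa$
and put $h(X):=\sum_j\alpha_jX^j$.
Call the fractional ideal generated by the coefficients of a polynomial its content.
Over a number field the content is multiplicative, by Gauss's lemma at each prime.
In a normal closure of $M_i/E$, the polynomial $N_{M_i/E}(h)$
is the product of the conjugates of $h$,
so its content is the product of the conjugates of $\fa$.
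Since extension of ideals is injective,
the coefficients of $N_{M_i/E}(h)\in E[X]$ generate $N_{M_i/E}(\fa\O_{M_i})$.
This polynomial has degree at most $d^2$,
and its values at integers are determinants over $E$ of size at most $d$.
Thus it is found by interpolation in polynomial time.
\end{proof}

To single out $\psi(\fp)$ in its coset, we reduce modulo an ideal of $E$.
The reduction of $\psi$ corresponds to an abelian extension of $F$,
but the degree of this extension may be exponential in $n$.
The next lemma provides quotients of small order
which still separate the roots of unity.

\begin{lemma}
\label{lem:unit}
Let $\ell$ be a prime dividing $\#\mu(E)$
and $\fl$ a prime of $E$ above $\ell$, with ramification index $e$.
There are an integer $s\ge 1$ with $\ell^s\le 2n$ and a homomorphism
$$
  \kappa:(\O_E/\fl^{\nu})^{\times}\to \Z/\ell^s,\qquad \nu:=(s+1)e+1,
$$
with the following properties.

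\sn
$\mathrm{(i)}$ The map $\kappa$ is injective on the $\ell$-primary part of $\mu(E)$.

\sn
$\mathrm{(ii)}$ It has a description of polynomial length,
from which it can be evaluated in deterministic polynomial time.
\end{lemma}
\begin{proof}
(i) Let $U^j$ be the $j$-th higher unit group of the completion $E_{\fl}$
and $\ell^s$ the order of the torsion subgroup of $U^1$.
We have $s\ge 1$, and $\varphi(\ell^s)\le e\le n$ gives $\ell^s\le 2n$.
The group $U^1$ is a finitely generated $\Z_{\ell}$-module
and is a direct factor of the unit group of $E_{\fl}$.
Hence its torsion subgroup, which is cyclic,
is a direct factor of the unit group.
Let $\kappa$ be a projection onto this factor.
For $j>e+e/(\ell-1)$ we have $U^j=(U^{j-e})^{\ell}$
(\cite{FV02}, Chap.\ I, Sect.\ 5).
Therefore $U^j$ consists of $\ell^s$-th powers if $j>se+e/(\ell-1)$,
and $\kappa$ vanishes on $U^{\nu}$.

\sn
(ii) Take $\pi\in\fl\smallsetminus\fl^2$
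and $\omega_1,\ldots,\omega_f\in\O_E$ lifting an $\F_{\ell}$-basis of $\O_E/\fl$,
all with coordinates reduced modulo $\ell^2$.
We describe $\kappa$ by these elements, by $\fl$ and $s$, and by the values
$\kappa(1+\pi^j\omega_i)$ for $1\le j<\nu$ and $1\le i\le f$.
There are at most $(s+1)n$ such values.
Let $u\in(\O_E/\fl^{\nu})^{\times}$.
For each $j$ the elements $1+\pi^j\omega_i$ form a basis of $U^j/U^{j+1}$.
Solving a linear system over $\F_{\ell}$ for $j=1,\ldots,\nu-1$ in turn, we obtain
$$
  u^{N\fl-1}\equiv\prod_{i,j}(1+\pi^j\omega_i)^{c_{ij}} \pmod{\fl^{\nu}},
  \qquad 0\le c_{ij}<\ell .
$$
This gives $(N\fl-1)\kappa(u)$, and $N\fl-1$ is invertible modulo $\ell^s$.
\end{proof}

For every prime $\ell$ dividing $\#\mu(E)$, fix $\fl$ and
$\kappa_{\ell}:=\kappa$ as in the lemma.
By (\ref{eq:pure}), the homomorphism $\fa\mapsto\kappa_{\ell}(\psi(\fa))$
is defined on the ideals prime to $\ell\ff$.
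If $\alpha$ is totally positive and congruent to $1$ modulo $\ell^{\nu}\ff$,
then $\psi(\alpha\O_F)=T(\alpha)$ is congruent to $1$ modulo $\ell^{\nu}$.
So this homomorphism is a narrow ray class character.
By class field theory there are a cyclic extension $L_{\ell}/F$,
unramified at the primes not dividing $\ell\ff$,
and an injection $\iota_{\ell}:\Gal(L_{\ell}/F)\to\Z/\ell^s$ such that
\begin{equation}
\label{eq:frob}
  \kappa_{\ell}(\psi(\fp))=\iota_{\ell}(\Frob_{\fp})
  \qquad\text{for all }\fp\nmid\ell\ff .
\end{equation}
A {\it presentation} of $\psi$ consists of $F$, $E$, $T$ and,
for each $\ell$ dividing $\#\mu(E)$, the following data:

\sn
(a) the description of $\kappa_{\ell}$;\\
(b) the field $L_{\ell}$, the matrix of the inclusion $\O_F\to\O_{L_{\ell}}$,
and the matrices of the elements of $\Gal(L_{\ell}/F)$
with their images under $\iota_{\ell}$;\\
(c) the values $\psi(\fp)$ at the primes $\fp\mid\ell$ which do not divide $\ff$.

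\begin{theorem}
\label{thm:hecke}
$\mathrm{(i)}$
Every algebraic Hecke character $\psi$ of type $T$ modulo $\ff$
has a presentation whose length is bounded by a fixed polynomial
in $\log N\ff$ and the sizes of $F$, $E$ and $T$.

\sn
$\mathrm{(ii)}$
There is a deterministic polynomial-time algorithm which,
given a presentation of $\psi$ and a prime ideal $\fp\nmid\ff$,
computes $\psi(\fp)$.
\end{theorem}
\begin{proof}
(i) Each of the primes $\ell$ is at most $n+1$.
The data (a) are bounded by Lemma \ref{lem:unit}.
In (c) there are at most $[F:\Q]$ primes for each $\ell$,
of norm at most $\ell^{[F:\Q]}$,
and the values have polynomial length by Proposition \ref{prop:coset}.
Consider (b), and put $L=L_{\ell}$.
We have $[L:F]\le 2n$, and the bound for the discriminant of a Galois extension
(\cite{Ser81}, Sect.\ 1.3, Prop.\ 5) gives
$$
  \log|d_L|\le [L:F]\log|d_F|+[L:\Q]\bigl(\log(\ell N\ff)+\log[L:F]\bigr).
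$$
Choose an LLL-reduced basis of $\O_L$ for the norm
$\|x\|^2=\sum_{\tau:L\to\mathbb{C}}|\tau x|^2$.
This lattice has covolume $|d_L|^{1/2}$ and its non-zero vectors have norm $\ge1$.
Hence the logarithms of the norms of the basis vectors are polynomially bounded.
By Cramer's rule, the coordinates of a non-zero $x\in\O_L$ have length polynomial in
$[L:\Q]$, $\log|d_L|$ and $\log\|x\|$.
Apply this to the products of two basis vectors,
to the conjugates of the basis vectors,
and to the given basis of $\O_F$.
The conjugates of the latter are eigenvalues of matrices
taken from the multiplication table of $\O_F$,
so they are suitably bounded too.
Thus the data (b) have polynomial length.

\sn
(ii) By (c) we may assume that $\fp$ does not divide $\#\mu(E)$.
Since $L_{\ell}/F$ is abelian and unramified at $\fp$,
the element $\Frob_{\fp}$ is the only $\sigma\in\Gal(L_{\ell}/F)$ with
$$
  \sigma x\equiv x^{N\fp}\pmod{\fp\O_{L_{\ell}}}
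  \qquad\text{for all }x\in\O_{L_{\ell}} .
$$
Both sides are additive in $x$, so it is enough to test a $\Z$-basis.
We find $\Frob_{\fp}$ by trying all $\sigma$.
Next list $\mu(E)\psi(\fp)$ by Proposition \ref{prop:coset},
and keep the elements $v$ with
$\kappa_{\ell}(v)=\iota_{\ell}(\Frob_{\fp})$ for every $\ell$.
By (\ref{eq:frob}), the element $\eta\psi(\fp)$ is kept if and only if
$\kappa_{\ell}(\eta)=0$ for every $\ell$.
By Lemma \ref{lem:unit} (i), this means that
all primary components of $\eta$ are trivial.
Hence only $\psi(\fp)$ is kept.
\end{proof}

\begin{corollary}
\label{cor:CM}
Let $A$ be an abelian variety of dimension $g$ over $F$
with an embedding $E\to\End_F(A)\otimes\Q$, where $[E:\Q]=2g$.
Let $R$ be the product of the rational primes
below the primes of bad reduction.
There is a string depending only on these data,
of length polynomial in $\log R$ and the sizes of $F$ and $E$,
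from which a fixed deterministic algorithm computes
the zeta function's numerator factor
$\det(1-X\Frob_{\fp}\mid V_{r}A)$, $\fp\nmid r$,
and hence the number of points of $A$ modulo $\fp$,
for every good prime $\fp$.
The time is polynomial in the length of the string and $\log N\fp$.
\end{corollary}
\begin{proof}
By the theory of complex multiplication (\cite{ST68}, Sect.\ 7),
the Frobenius endomorphism at $\fp$ is $\psi(\fp)$
for an algebraic Hecke character $\psi$ with values in $E$,
whose modulus is supported on the bad primes.
Its type is the determinant over $E$ of the action of $F$
on the Lie algebra of $A$, so $n_i\in\{0,1\}$.
In the discriminant bound used above,
only the rational primes below the ramified primes matter,
so $N\ff$ may be replaced by $R$.
The Tate module $V_rA$ is free of rank one over $E\otimes\Q_r$,
and the required polynomial is $N_{E/\Q}(1-X\psi(\fp))$.
\end{proof}

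\section{Jacobi sums}
\label{sec:jacobi}
Let $\F_q$ be a finite field and $z\in\F_q^{\times}$ an element of order $m$.
In this section we compute the Jacobi sums attached to $z$
without any precomputed data, and deduce parts (ii) and (iii) of the main theorem.
For $x\in\F_q^{\times}$, define $\ind(x)\in\Z/m$ by $x^{(q-1)/m}=z^{\ind(x)}$.
It can be found by $m$ trials.
Put $\zeta_d:=\exp(2\pi\sqrt{-1}/d)$ and $\chi(x):=\zeta_m^{\ind(x)}$.
For $a,b\in\Z$, the Jacobi sum is
$$
  J(a,b):=\sum_{x\neq0,1}\chi(x)^a\chi(1-x)^b .
$$
It is the value at $\zeta_m$ of
$$
  P(X):=\sum_{x\neq 0,1}X^{a\ind(x)+b\ind(1-x)}\in\Z[X]/(X^m-1).
$$
For $d\mid m$, the value $P(\zeta_d)$ is the Jacobi sum
attached in the same way to the element $z^{m/d}$ of order $d$.
Let $\fp_d$ be the kernel of the ring homomorphism
$\Z[\zeta_d]\to\F_q$ sending $\zeta_d$ to $z^{m/d}$,
and $r_d$ the degree of $\F_q$ over its image.
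Let $\sigma_t$ be the automorphism $\zeta_d\mapsto\zeta_d^t$,
and $\langle y\rangle$ the fractional part of $y\in\Q$.
The following facts are classical.
The factorization in (ii) is Stickelberger's theorem,
combined with the Davenport-Hasse relation if $r_d>1$.

\begin{lemma}[\cite{Wei52}; \cite{BEW98}, Chaps.\ 2 and 11]
\label{lem:stick}
$\mathrm{(i)}$
If $d$ divides both $a$ and $b$, then $P(\zeta_d)=q-2$.
If $d$ divides exactly one of them, then $P(\zeta_d)=-1$.
If $d\mid a+b$ and $d\nmid a$, then $P(\zeta_d)=-\zeta_d^{a\ind(-1)}$.

\sn
$\mathrm{(ii)}$
If $d$ divides none of $a$, $b$ and $a+b$, then
$P(\zeta_d)\ol{P(\zeta_d)}=q$ and
$$
  P(\zeta_d)\Z[\zeta_d]=\prod_{t\in(\Z/d)^{\times}}
  \sigma_t^{-1}(\fp_d)^{r_d\varepsilon(t)},
$$
where
$\varepsilon(t):=\langle -at/d\rangle+\langle -bt/d\rangle-\langle -(a+b)t/d\rangle
\in\{0,1\}$.
\end{lemma}

For $Q\in\Z[X]/(X^d-1)$, the derivative $Q'(1)$ is well defined modulo $d$.
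The product of all $x\neq0,1$ in $\F_q$ is $-1$,
and so is the product of the corresponding $1-x$. Hence
\begin{equation}
\label{eq:der}
  P(1)=q-2,\qquad P'(1)\equiv(a+b)\ind(-1)\pmod m .
\end{equation}
These two values and the Jacobi sums of lower order determine the root of unity
(\Cf the congruences in \cite{vW02}).

\begin{lemma}
\label{lem:test}
Assume that $d\mid m$ divides none of $a$, $b$ and $a+b$.
For a root of unity $\eta\in\Q(\zeta_d)$,
let $Q\in\Q[X]/(X^d-1)$ be the element with
$Q(\zeta_d)=\eta P(\zeta_d)$ and
$Q(\zeta_{d'})=P(\zeta_{d'})$ for all proper divisors $d'$ of $d$.
Then $\eta=1$ if and only if
$$
  Q\in\Z[X]/(X^d-1)\quad\text{and}\quad Q'(1)\equiv(a+b)\ind(-1)\pmod d .
$$
\end{lemma}
\begin{proof}
If $\eta=1$, then $Q$ is the image of $P$, and the conditions hold by (\ref{eq:der}).
Conversely, assume them, and let $\ell$ be a prime divisor of $d$.
An integral polynomial representing $Q-P$ vanishes at all $(d/\ell)$-th roots of unity.
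So it is divisible by $X^{d/\ell}-1$ in $\Z[X]$.
Evaluating at $\zeta_d$, we see that $\zeta_{\ell}-1$ divides $(\eta-1)P(\zeta_d)$.
The element $P(\zeta_d)$ divides $q$, and $q\equiv1\pmod{\ell}$. Therefore
$$
  \eta\equiv1\pmod{\zeta_{\ell}-1}.
$$
Take a valuation above $\ell$, normalized so that $\ell$ has value $1$.
The value of $\eta-1$ is $0$ if the order of $\eta$ is not a power of $\ell$,
and is $1/\varphi(\ell^i)$ if the order is $\ell^i>1$.
Since $\zeta_{\ell}-1$ has value $1/(\ell-1)$, we get $\eta^{\ell}=1$.
If $d$ has two distinct prime divisors, it follows that $\eta=1$.

Suppose that $d$ is a power of $\ell$, and write $\eta=\zeta_{\ell}^{\,j}$.
Then $Q=X^{jd/\ell}P$ in $\Z[X]/(X^d-1)$,
because the two sides agree at $\zeta_{d'}$ for every $d'\mid d$.
Thus
$$
  Q'(1)\equiv P'(1)+(jd/\ell)(q-2)\pmod d .
$$
By (\ref{eq:der}) and the assumption, $\ell$ divides $j(q-2)$.
As $q-2\equiv-1\pmod{\ell}$, we obtain $\ell\mid j$ and $\eta=1$.
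\end{proof}

\begin{theorem}
\label{thm:jacobi}
Let $\F_q$ and an element $z$ of order $m$ be given.

\sn
$\mathrm{(i)}$
The sums $J(a,b)$ for $a,b\in\Z/m$ can be computed deterministically
in time polynomial in $m$ and $\log q$.

\sn
$\mathrm{(ii)}$
For $c_1,\ldots,c_n\in\F_q^{\times}$ and $c\in\F_q$,
the number of solutions of $c_1x_1^m+\cdots+c_nx_n^m=c$ in $\F_q^n$
can be computed deterministically in time polynomial in $m$, $n$ and $\log q$.
\end{theorem}
\begin{proof}
(i) Fix $a$ and $b$. We compute $P(\zeta_d)$ for the divisors $d$ of $m$
in increasing order.
If $d$ divides one of $a$, $b$ and $a+b$, we use Lemma \ref{lem:stick} (i).
Otherwise $d\ge3$, and $\Q(\zeta_d)$ is a CM field
whose ring of integers $\Z[\zeta_d]$ has a multiplication table
of length polynomial in $d$.
The ideal $\fp_d$ is found by linear algebra over the prime field.
The ideal in Lemma \ref{lem:stick} (ii) is integral of norm $q^{\varphi(d)/2}$,
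so it is also found in polynomial time.
By Theorem \ref{thm:LS} with $u=q$, we obtain the list of the
at most $2d$ numbers $\eta P(\zeta_d)$.
For each of them we form $Q$ by the Chinese remainder theorem in $\Q[X]$,
using the values already computed.
Lemma \ref{lem:test} then selects $P(\zeta_d)$.

\sn
(ii) For $i,j\in\Z/m$, let $C(i,j)$ be the number of $x\neq0,1$
with $\ind(x)=i$ and $\ind(1-x)=j$.
These cyclotomic numbers are obtained from (i), since
$$
  C(i,j)=\frac{1}{m^2}\sum_{a,b\in\Z/m}\zeta_m^{-ai-bj}J(a,b).
$$
Consider the functions $f:\F_q\to\Z$ whose value at $y\neq0$
depends only on $i=\ind(y)$, and write $f[i]$ for this value.
Such a function is stored as $m+1$ integers.
The additive convolution of two such functions is of the same kind.
Indeed, writing the two summands of $y\neq0$ as $yx$ and $y(1-x)$, we have
\begin{align*}
  (f*g)[h]&=f(0)g[h]+f[h]g(0)+\sum_{i,j}C(i,j)f[h+i]\,g[h+j],\\
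  (f*g)(0)&=f(0)g(0)+\frac{q-1}{m}\sum_i f[i]\,g[i+\ind(-1)].
\end{align*}
Put $f_k(y):=\#\{x\in\F_q\mid c_kx^m=y\}$.
Then $f_k(0)=1$, $f_k[\ind(c_k)]=m$, and the other values are $0$.
The required number is $(f_1*\cdots*f_n)(c)$.
It is obtained by $O(nm^3)$ operations on integers of length $O(n\log q)$.
\end{proof}

For an arbitrary degree $D$, the number of solutions is unchanged
if $D$ is replaced by $m=\gcd(D,q-1)$.
For random $x\in\F_q^{\times}$, the element $x^{(q-1)/m}$
has order $m$ with probability $\varphi(m)/m$, and this can be tested.
So, if $z$ is not given, we have a Las Vegas algorithm
with expected time polynomial in $D$, $n$ and $\log q$.
Applying it over $\F_{q^r}$ for $r\le(D-1)(D-2)/2$,
we obtain the zeta function of a smooth Fermat curve of degree $D$
in expected time polynomial in $D$ and $\log q$.

Next we take $q=p$ to be a prime and put $k:=(p-1)/m$.
We reduce elements of $\Z[\zeta_m]$ modulo $\fp_m$,
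that is, we substitute $z$ for $\zeta_m$.
The following congruence goes back to Jacobi and Cauchy.

\begin{lemma}
\label{lem:binom}
If $a,b\ge1$ and $a+b<m$, then
$$
  ((a+b)k)!\equiv-J(-a,-b)\,(ak)!\,(bk)!\pmod{\fp_m}.
$$
\end{lemma}
\begin{proof}
Since $\chi(x)\equiv x^k$, we have
$J(-a,-b)\equiv\sum_{x\in\F_p}x^{(m-a)k}(1-x)^{(m-b)k}$.
The summand is a polynomial in $x$ without constant term,
of degree less than $2(p-1)$.
So the sum is minus its coefficient of $x^{p-1}$. This coefficient is
$$
  (-1)^{ak}\binom{p-1-bk}{ak}\equiv(-1)^{ak}\binom{-1-bk}{ak}
  =\binom{ak+bk}{ak}\pmod p. \qedhere
$$
\end{proof}

We can now prove the last part of the main theorem.

\begin{theorem}
\label{thm:fact}
There are absolute constants $\theta>0$ and $C$,
and a deterministic algorithm which computes $n!$ modulo $p$
from a prime $p$ and an integer $0\le n<p$,
with the following properties.

\sn
$\mathrm{(i)}$
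Its running time is $(p/m)^{1/2}(\log p)^{O(1)}$,
where $m$ is the largest divisor of $p-1$ not exceeding $p^{\theta}$.

\sn
$\mathrm{(ii)}$
For every $\delta>0$, the primes with $m<p^{2\delta}$
have upper relative density at most $C\delta$.
For all other primes the running time is $p^{1/2-\delta}(\log p)^{O(1)}$.
\end{theorem}
\begin{proof}
(i) By Theorem \ref{thm:jacobi}, there is an absolute constant $\gamma\ge2$
such that, given $z$, all the sums $J(a,b)$ modulo $\fp_m$
are computed in time $O((m\log p)^{\gamma})$.
Put $\theta:=1/(4\gamma)$.
Then $m^{\gamma}\le p^{1/4}$ and $(p/m)^{1/2}\ge p^{7/16}$.

First find $m$ and its prime factors by trial division.
Then try $x=1,2,\ldots$ until $z:=x^k$ has order $m$.
This happens at the latest when $x$ is a primitive root.
The least primitive root is $O(p^{1/4+\epsilon})$ for every $\epsilon>0$,
by Burgess \cite{Bur62}.
These steps and the computation of the Jacobi sums
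are therefore within the stated time.

Recall that a product of at most $k$ consecutive integers
can be computed modulo $p$ in time $k^{1/2}(\log p)^{O(1)}$
by fast multipoint evaluation (\cite{Str76}, \cite{BGS07}).
Compute $k!$ in this way.
Lemma \ref{lem:binom} with $b=1$ gives successively $(ak)!$ for all $0\le a<m$.
Finally take $a:=\min\{\lfloor n/k\rfloor,m-1\}$.
Then $n!/(ak)!$ is a product of at most $k$ consecutive integers,
and we compute it in the same way.

\sn
(ii) We take $C\ge4/\theta$, so that we may assume $\delta<\theta/4$.
Let $y$ be large, and let $p$ be a prime with $y^{1/2}<p\le y$ and $m<p^{2\delta}$.
A prime $r$ with $y^{2\delta}\le r\le y^{\theta/2}$ satisfies
$p^{2\delta}\le r\le p^{\theta}$, so it does not divide $p-1$.
Thus $p$ avoids the class $0$ modulo every prime $r\le y^{\theta/2}$,
and also the class $1$ if $r\ge y^{2\delta}$.
By Brun's upper bound sieve (\cite{HR74}, Thm.\ 2.2) and Mertens' theorem,
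the number of such $p$ is
$$
  \ll y\prod_{r<y^{2\delta}}\Bigl(1-\frac1r\Bigr)
       \prod_{y^{2\delta}\le r\le y^{\theta/2}}\Bigl(1-\frac2r\Bigr)
  \ll \frac{y}{\delta\log y}\Bigl(\frac{\delta}{\theta}\Bigr)^2
  \ll\frac{\delta y}{\log y},
$$
with absolute implied constants.
The primes up to $y^{1/2}$ are negligible,
and the assertion follows from Chebyshev's lower bound for the number of primes.
\end{proof}

We end this section with a small example.
Take $p=11$, $m=5$, $z=3$ and $a=b=1$, so that $k=2$.
The values of $\ind(x)$ for $x=1,\ldots,10$ are $0,4,2,3,1,1,3,2,4,0$, and
$$
  P=2+2X+X^2+4X^4,\qquad P(1)=9,\qquad P'(1)=20\equiv0\pmod 5 .
$$
Theorem \ref{thm:LS} gives the ten numbers $\pm\zeta_5^jP(\zeta_5)$.
The five with the minus sign fail the integrality condition of Lemma \ref{lem:test}.
For the others, $Q=X^jP$ and $Q'(1)\equiv9j\pmod 5$, which leaves $j=0$.
Since $z^{-1}=4$, we have $J(-1,-1)\equiv P(4)\equiv5$,
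and Lemma \ref{lem:binom} gives $4!\equiv-5\cdot2!\cdot2!\equiv2\pmod{11}$.

\appendix

\section{Unfactored ideals}
In Section \ref{sec:jacobi} the Jacobi sum was attached to a prime ideal.
In this appendix we show that, for prime order,
the corresponding Hecke character can be evaluated at any ideal
without factoring it.
This has an application to the power residue symbol.
The quadratic symbol in a number field is computable
in deterministic polynomial time by Lenstra \cite{Len95}.
For varying order, de Boer \cite{dB22} gave a probabilistic polynomial-time algorithm
under the extended Riemann hypothesis.
We do not obtain a deterministic algorithm in general,
but we do when the numerator is a factored rational integer.

Let $\ell$ be an odd prime and $\zeta:=\zeta_{\ell}$.
For a prime $\fp\nmid\ell$ of $\Z[\zeta]$,
apply the notation of Section \ref{sec:jacobi} to
$\F_q=\Z[\zeta]/\fp$, $m=\ell$ and $z=\zeta\bmod\fp$.
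Then $\chi$ is the $\ell$-th power residue symbol $(\,\cdot\,/\fp)$.
For $a,b$ with $\ell\nmid ab(a+b)$, put $j_{a,b}(\fp):=-J(a,b)$.
Extend $j_{a,b}$ and the symbol multiplicatively to the ideals prime to $\ell$.

\begin{theorem}
\label{thm:app}
Let $\fb$ be a non-zero ideal of $\Z[\zeta]$ prime to $\ell$.
The following can be computed deterministically
in time polynomial in $\ell$ and the length of the input.

\sn
$\mathrm{(i)}$ The value $j_{a,b}(\fb)$.

\sn
$\mathrm{(ii)}$ The symbol $(c/\fb)$,
for an integer $c$ prime to $\ell\fb$ which is given with its prime factorization.
\end{theorem}
\begin{proof}
(i) As $\ell$ is odd, $\ind(-1)=0$ and $(\zeta-1)^2$ divides $\ell$.
By (\ref{eq:der}),
$$
  P(\zeta)\equiv P(1)+P'(1)(\zeta-1)\equiv-1\pmod{(\zeta-1)^2}.
$$
By Lemma \ref{lem:stick} (ii) and multiplicativity, $v=j_{a,b}(\fb)$ satisfies
$$
  v\Z[\zeta]=\prod_t\sigma_t^{-1}(\fb)^{\varepsilon(t)},\qquad
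  v\ol{v}=N\fb,\qquad v\equiv1\pmod{(\zeta-1)^2}.
$$
The first two conditions give $v$ up to a factor $\pm\zeta^i$,
by Theorem \ref{thm:LS}.
These $2\ell$ roots of unity are distinct modulo $(\zeta-1)^2$,
so the third condition selects $v$.

\sn
(ii) Since $(-1/\fb)=1$, we may assume that $c$ is a prime $r\nmid\ell N\fb$.
Let $f$ be the order of $r$ modulo $\ell$, and put
$$
  \Phi(\fb):=N\fb\prod_{b=1}^{\ell-2}j_{1,b}(\fb).
$$
We use the congruence behind Eisenstein's reciprocity law
(\Cf \cite{IR90}, Chap.\ 14, Sect.\ 5).
Let $\fp\mid\fb$ be a prime,
$\lambda$ a non-trivial additive character of its residue field,
and $G:=\sum_{x\ne0}\chi(x)\lambda(x)$ the Gauss sum.
The relation $G^{\ell}=q\prod_{b=1}^{\ell-2}J(1,b)$ (\cite{BEW98}, Chap.\ 2)
gives $\Phi(\fp)=(-G)^{\ell}$.
Since $r^f\equiv1\pmod{\ell}$, we have
$$
  G^{r^f}\equiv\sum_{x\ne0}\chi(x)\lambda(r^fx)=\chi(r)^{-f}G\pmod r .
$$
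The element $G$ divides $q$, so it is invertible modulo $r$.
Also $(-1)^{r^f-1}\equiv1\pmod r$.
Hence $\Phi(\fp)^{(r^f-1)/\ell}\equiv\chi(r)^{-f}$, and by multiplicativity
$$
  \Phi(\fb)^{(r^f-1)/\ell}\equiv(r/\fb)^{-f}\pmod{r\Z[\zeta]}.
$$
The left side is computed by (i) and repeated squaring.
The $\ell$-th roots of unity are distinct modulo $r$,
and $f$ is prime to $\ell$.
Thus the congruence determines $(r/\fb)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEW98}
B.~C. Berndt, R.~J. Evans and K.~S. Williams,
\emph{Gauss and Jacobi sums}, Wiley, 1998.

\bibitem{dB22}
K.~de Boer,
\emph{Random walks on Arakelov class groups}, thesis, Leiden, 2022.

\bibitem{BGS07}
A.~Bostan, P.~Gaudry and \'E.~Schost,
\emph{Linear recurrences with polynomial coefficients and application to
integer factorization and Cartier-Manin operator},
SIAM J. Comput. \textbf{36} (2007), 1777--1806.

\bibitem{BK98}
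J.~Buhler and N.~Koblitz,
\emph{Lattice basis reduction, Jacobi sums and hyperelliptic cryptosystems},
Bull. Austral. Math. Soc. \textbf{58} (1998), 147--154.

\bibitem{Bur62}
D.~A. Burgess,
\emph{On character sums and primitive roots},
Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{CGH14}
E.~Costa, R.~Gerbicz and D.~Harvey,
\emph{A search for Wilson primes},
Math. Comp. \textbf{83} (2014), 3071--3091.

\bibitem{FV02}
I.~B. Fesenko and S.~V. Vostokov,
\emph{Local fields and their extensions}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{GS02}
C.~Gentry and M.~Szydlo,
\emph{Cryptanalysis of the revised NTRU signature scheme},
EUROCRYPT 2002, Lecture Notes in Comput. Sci. \textbf{2332}, 299--320.

\bibitem{HR74}
H.~Halberstam and H.-E. Richert,
\emph{Sieve methods}, Academic Press, 1974.

\bibitem{Har15}
D.~Harvey,
\emph{Computing zeta functions of arithmetic schemes},
Proc. London Math. Soc. (3) \textbf{111} (2015), 1379--1401.

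\bibitem{IR90}
K.~Ireland and M.~Rosen,
\emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem{Ked01}
K.~S. Kedlaya,
\emph{Counting points on hyperelliptic curves using Monsky-Washnitzer cohomology},
J. Ramanujan Math. Soc. \textbf{16} (2001), 323--338.

\bibitem{Len92}
H.~W. Lenstra, Jr.,
\emph{Algorithms in algebraic number theory},
Bull. Amer. Math. Soc. \textbf{26} (1992), 211--244.

\bibitem{Len95}
H.~W. Lenstra, Jr.,
\emph{Computing Jacobi symbols in algebraic number fields},
Nieuw Arch. Wisk. \textbf{13} (1995), 421--426.

\bibitem{LS19}
H.~W. Lenstra, Jr. and A.~Silverberg,
\emph{Testing isomorphism of lattices over CM-orders},
SIAM J. Comput. \textbf{48} (2019), 1300--1334.

\bibitem{MP22}
P.~Molin and A.~Page,
\emph{Computing groups of Hecke characters},
Res. Number Theory \textbf{8} (2022).

\bibitem{Pil90}
J.~Pila,
\emph{Frobenius maps of abelian varieties and finding roots of unity in finite fields},
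Math. Comp. \textbf{55} (1990), 745--763.

\bibitem{Scp88}
N.~Schappacher,
\emph{Periods of Hecke characters},
Lecture Notes in Math. \textbf{1301}, Springer, 1988.

\bibitem{Sch85}
R.~Schoof,
\emph{Elliptic curves over finite fields and the computation of square roots mod $p$},
Math. Comp. \textbf{44} (1985), 483--494.

\bibitem{Ser81}
J.-P. Serre,
\emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev},
Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

\bibitem{ST68}
J.-P. Serre and J.~Tate,
\emph{Good reduction of abelian varieties},
Ann. of Math. (2) \textbf{88} (1968), 492--517.

\bibitem{Str76}
V.~Strassen,
\emph{Einige Resultate \"uber Berechnungskomplexit\"at},
Jber. Deutsch. Math.-Verein. \textbf{78} (1976/77), 1--8.

\bibitem{vW02}
P.~van Wamelen,
\emph{Jacobi sums over finite fields},
Acta Arith. \textbf{102} (2002), 1--20.

\bibitem{Wei52}
A.~Weil,
\emph{Jacobi sums as ``Gr\"ossencharaktere''},
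Trans. Amer. Math. Soc. \textbf{73} (1952), 487--495.

\end{thebibliography}

\end{document}
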